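\documentclass{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sym}{sym}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\FF}{\mathcal F}
\newcommand{\NN}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\mm}{\mathfrak m}

\begin{document}
\begin{abstract}
We prove a complete asymptotic expansion for the $L^2$-norm of Siegel cusp forms on the imaginary axis, averaged over the forms of a single large weight $k$. It holds in every degree $n\geq2$, with $nk$ even. The leading term is $2n\log k$. After an explicit main term, the expansion continues with an explicit non-zero multiple of $k^{-(n-1)/2}\log^2k$. In degree 2, this removes the average over the weight from a theorem of Felber, resolves its error term to all orders, and shows that its exponent $1/2$ is best possible.
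\end{abstract}

\title{The Restriction Norm of Siegel Cusp Forms of a Single Weight in Every Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
The mass of a holomorphic Hecke cusp form of large weight is expected to spread evenly over the modular variety. For $\SL_2(\Z)$ this is a theorem of Holowinsky and Soundararajan \cite{HS}. A finer question is whether the same holds along a submanifold. Blomer and Corbett \cite{BC} asked this for the imaginary axis of the Siegel upper half space. The axis has infinite volume, but a cusp form of weight $k$ is negligible outside a part of volume about $\log k$. One therefore expects a restricted norm of logarithmic size.

Let $n\geq2$, let $\mathbb H^{(n)}$ be the Siegel upper half space, and let $\PP_n$ be the cone of positive definite matrices with the measure $d^*Y=\det(Y)^{-(n+1)/2}dY$. Put $\FF_n=\GL_n(\Z)\backslash\PP_n$. By Minkowski's volume formula, the determinant pushes the measure on $\FF_n$ forward to $v_n\,dx/x$, where
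\[
v_n=\prod_{j=2}^n\Lambda(j),\qquad\Lambda(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s).
\]
Write $\Vol_n$ for the volume of $\Sp_{2n}(\Z)\backslash\mathbb H^{(n)}$. The \emph{restriction norm} of a cusp form $f\in S_k^{(n)}$ is
\[
N(f):=\frac{\Vol_n}{v_n\|f\|_2^2}\int_{\FF_n}|f(iY)|^2\det(Y)^k\,d^*Y.
\]
For $n=2$ this is the quantity studied in \cite{BC,Fe}. We always take $nk$ even, since otherwise $S_k^{(n)}=0$. For an orthogonal basis $B_k^{(n)}$, for instance a Hecke eigenbasis, define
\[
\NN_n(k):=\frac1{b_k\Vol_n}\sum_{f\in B_k^{(n)}}N(f),\qquad
b_k:=\frac{2^{-n(n+3)/2}}{\pi^{n(n+1)/2}}\prod_{j=0}^{n-1}\frac{\Gamma(k-j/2)}{\Gamma(k-(j+n+1)/2)}.
\]
The polynomial $b_k\Vol_n$ is the main term of the dimension formula. For $n=2$ it equals $(k-1)(k-\frac32)(k-2)/8640$.

Let $\PP_n(\Z)$ be the set of half-integral matrices in $\PP_n$. We write $\sum^+$ for a sum over its $\GL_n(\Z)$-classes. For even $n$, we write $\sum^-$ for a sum over the classes with no automorphism of determinant $-1$. Define analogues $\gamma_n^\pm$ of Euler's constant by
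\begin{equation}\label{defGamma}
\frac{2^{-n(n-1)/2}}{v_n}\sideset{}{^\pm}\sum_T\det(T)^{-(n+1)/2-s}=\frac1s+\gamma_n^\pm+O(s)\qquad(s\to0^+).
\end{equation}
Their existence is proved in Section \ref{secMain}. Finally, put $\epsilon_2=1$ and $\epsilon_n=2$ for $n\geq3$.

\begin{theorem}\label{thmMain}
Let $n\geq2$. There are an integer $N_0\geq1$ and polynomials $P_j$ of degree at most $n$, depending only on $n$ and on $k$ modulo $N_0$, such that for every $J$
\[
\NN_n(k)=2\sum_{j=0}^{n-1}\frac{\Gamma'}\Gamma\Big(k-\frac j2\Big)-2n\log(4\pi)+2\gamma_n^\pm+\sum_{2n-2\leq j<J}\frac{P_j(\log k)}{k^{j/4}}+O_{n,J}\Big(\frac{\log^nk}{k^{J/4}}\Big).
\]
The sign is that of $(-1)^k$. The polynomial $P_{2n-2}$ has degree exactly $2$, with leading coefficient
\[
d_n^+=(3n-4)\frac{\epsilon_n(4\pi)^{(n-1)/2}}{2\Lambda(n)},\qquad
d_n^-=-(n-1)\frac{\epsilon_n(4\pi)^{(n-1)/2}}{2\Lambda(n)}.
\]
If $n=2$, then $P_j=0$ for odd $j$.
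\end{theorem}

\begin{corollary}\label{corTwo}
In degree $2$,
\[
\NN_2(k)=4\log\frac k{4\pi}+2\gamma_2^\pm+\frac{3+9(-1)^k}{\sqrt\pi}\,\frac{\log^2k}{\sqrt k}+O\Big(\frac{\log k}{\sqrt k}\Big).
\]
\end{corollary}

The closest earlier result is due to Felber \cite{Fe}. For a smooth weight $w$ supported in $[1,2]$, he proved
\begin{equation}\label{eqFelber}
\frac{17280}{K^4\int w(x)x^3dx}\sum_{k\text{ even}}w\Big(\frac kK\Big)\sum_{f\in B_k^{(2)}}N(f)=4\log K+C+O_\epsilon(K^{-1/2+\epsilon}).
\end{equation}
His thesis \cite{FeT} also treats degree 1. Before that, Blomer and Corbett \cite{BC} had obtained $4\log K+O(1)$ for an average over Saito--Kurokawa lifts and over the weight. Summing Corollary \ref{corTwo} over $k$ recovers \eqref{eqFelber} and shows that its error term equals
\[
\frac{12}{\sqrt\pi}\,\frac{\int w(x)x^{5/2}dx}{\int w(x)x^3dx}\,\frac{\log^2K}{\sqrt K}+O\Big(\frac{\log K}{\sqrt K}\Big).
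\]
By the period formula \cite[Proposition 1]{BC}, the corollary also gives the Lindel\"of Hypothesis on average for twisted Koecher--Maass series in each even weight. We know of no earlier asymptotic formula for $n\geq3$. We make no claim about individual forms, and we do not evaluate the other coefficients of the $P_j$.

\begin{remark}
The series that defines $C$ in the 2023 arXiv version of \cite{Fe} gives an ambiguous $\GL_2(\Z)$-class twice the weight of the other classes. For a non-ambiguous $T$, two $\SL_2(\Z)$-classes occur in the diagonal term of the Kitaoka formula. Counting both leads to the equal weights in \eqref{defGamma}.
\end{remark}

Felber's proof uses the Kitaoka formula. Ours integrates the Bergman kernel along the axis. This kernel was used for mass equidistribution on average by Cogdell and Luo \cite{CL}, and for segments of the vertical geodesic in degree 1 by Sun and Zhang \cite{SZ}. Its expansion on compact orbifolds is due to Dai, Liu and Ma \cite{DLM}. Das and Krishna \cite{DK} and Das \cite{Das} bounded it in the cusp through its Fourier expansion. Weighted versions of \eqref{defGamma} were introduced by Shintani \cite{Sh}, who applied them to the dimension formula.

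The difficulty here is that the axis reaches height $k$ along boundary components of every rank, and the kernel oscillates there. At heights above a parameter $M$ we use its Fourier--Jacobi expansion. Up to an error $k^{O(1)}e^{-cM}$, only finitely many elements of the Levi factors survive. Each of them has a complete expansion, and a piecewise linear optimization finds the largest ones. The secondary term comes from the reflections and transvections of $\GL_n(\Z)$.

Section \ref{secNorm} carries out the reduction to finitely many terms, with the help of lemmas collected in Section \ref{secLemmas}. Section \ref{secExp} proves that the expansion exists, and Section \ref{secSize} estimates the individual terms. The main and secondary terms are computed in Sections \ref{secMain} and \ref{secSecond}.

\subsection{Notations and normalizations}
The Petersson norm and $\Vol_n$ are taken with the measure $\det(Y)^{-n-1}dX\,dY$. We write
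\[
\delta=k^{-1/2},\quad L=\log k,\quad e(x)=e^{2\pi ix},\quad T[g]=g^tTg,\quad\sym(X)=\tfrac12(X+X^t).
\]
The weight $k$ is large and $A$ is an arbitrarily large constant. The constants $c,C>0$ may change from line to line. All implied constants may depend on $n$ and $A$. The symbol $\int^\circ$ denotes the integral over a fundamental domain divided by the order of the generic stabilizer. Thus $\int^\circ_{\GL_n(\Z)\backslash\PP_n}=\frac12\int_{\FF_n}$. A function is \emph{regular} if it is bounded together with all its derivatives for the invariant metric.

In a Siegel set we write $Y=u\diag(y_1,\dots,y_n)u^t$, with $u$ bounded and upper unipotent and $y_i\gg y_{i+1}$. Then $d^*Y=\prod_{i<j}(y_j/y_i)^{1/2}\,du\prod dy_i/y_i$. For Fourier indices we use the dual convention $T=\diag(t_1,\dots,t_n)[u]$ with $t_i\ll t_{i+1}$.

The lattice $(\Z^n,Y)$ has a canonical filtration \cite{Gr}. A graded piece of rank $d$ and determinant $D$ gives the \emph{slope} $d^{-1}\log D$ with multiplicity $d$. We use the following standard facts. The slopes are $\GL_n(\Z)$-invariant Lipschitz functions, they change sign under $Y\mapsto Y^{-1}$, and they equal $\log y_i+O(1)$ in a Siegel set. Suppose all slopes of a primitive sublattice are smaller than all slopes of the quotient. Then the sublattice belongs to the canonical filtration, and these two sets of slopes together are the slopes of $Y$.

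\section{Restriction norm}\label{secNorm}
\subsection{The Bergman kernel}
For $k>2n$, Godement's formula \cite[\S6]{Kl} states that
\[
\sum_{f\in B_k^{(n)}}\frac{|f(Z)|^2\det(Y)^k}{\|f\|_2^2}=b_k\mathcal K(Z),\qquad\mathcal K(Z)=\frac12\sum_{\gamma\in\Sp_{2n}(\Z)}\Phi_\gamma(Z)^k,
\]
where $Y=\Im Z$ and, with $j(\gamma,Z)$ the usual determinant factor of automorphy,
\[
\Phi_\gamma(Z)=\frac{\det Y}{\det((\gamma Z-\bar Z)/2i)\,j(\gamma,Z)}.
\]
Hence
\begin{equation}\label{eqKernel}
\NN_n(k)=\frac1{v_n}\int^\circ_{\GL_n(\Z)\backslash\PP_n}\sum_\gamma\Phi_\gamma(iY)^k\,d^*Y.
\end{equation}
If $Z=g\cdot i1_n$ and $g^{-1}\gamma g$ has singular values $e^{\pm s_j}$, then $|\Phi_\gamma(Z)|=\prod_j(\cosh s_j)^{-1}$. In particular $|\Phi_\gamma(Z)|\ll\|g\|^2/\|\gamma\|$. For $k_0=4n^2+1$ this gives
\begin{equation}\label{eqCrude}
\sum_\gamma|\Phi_\gamma(Z)|^{k_0}\ll\|g\|^{O(1)}.
\end{equation}

\begin{lemma}\label{lemCusp}
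The region $\max(y_1,1/y_n)>k^2$ contributes $O(e^{-k})$ to \eqref{eqKernel}.
\end{lemma}
\begin{proof}
Let $y=1/(Y^{-1})_{11}\geq1$. The number $b_k\mathcal K(Z)$ is the maximum of $|f(Z)|^2\det(Y)^k$ over cusp forms of norm one. Schwarz's lemma in the variable $e(z_{11})$ therefore gives
\[
\mathcal K(Z)\leq y^ke^{-4\pi(y-1)}\sup\mathcal K.
\]
So the supremum is attained at a reduced point with $y\leq k^2$, and it is $k^{O(1)}$ by \eqref{eqCrude}. Now apply the inequality to $iY$ and to a reduced representative of $iY^{-1}$, and integrate.
\end{proof}

\subsection{Cut-off}\label{secCut}
Fix a large constant $B$, and let $M$ be a large parameter with $M\leq k^{1/3}$. Among the $n+1$ intervals
\[
I_j=[\log M+jB,\ \log M+(j+1)B),\qquad0\leq j\leq n,
\]
take the first one that contains the absolute value of no slope of $Y$. Let $p$ be the number of slopes to the right of $I_j$ and $q$ the number to the left of $-I_j$. Put $r=p+q$ and $m=n-r$. We call $(p,m,q)$ the \emph{type} of $Y$. The types $(n,0,0)$ and $(0,0,n)$ are \emph{pure}, and the others are \emph{mixed}.

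For a given type, write $Y=u\diag(V_1,Y_0,V_2^{-1})u^t$ with $u$ block upper unipotent and blocks of sizes $p,m,q$. Put $V=\diag(V_1,V_2)$. Let $I_j$ now be the first interval avoided by the absolute values of the slopes of $Y_0$. Set $\mathbf1_{p,m,q}(Y)=1$ if these absolute values lie to the left of $I_j$ and all slopes of $V_1$ and $V_2$ lie to its right. Otherwise set $\mathbf1_{p,m,q}(Y)=0$. By uniqueness of the canonical filtration,
\begin{equation}\label{eqPartition}
\sum_{p+m+q=n}\ \sum_{g\in P_{p,m,q}(\Z)\backslash\GL_n(\Z)}\mathbf1_{p,m,q}(gYg^t)=1,
\end{equation}
where $P_{p,m,q}$ is the block upper triangular group.

Let $\chi=\chi_{p,m,q}$ be the convolution of $\mathbf1_{p,m,q}$ with a fixed smooth non-negative function of the distance, of integral one and supported in a unit ball. Then \eqref{eqPartition} holds for the $\chi_{p,m,q}$. The function $\chi$ is regular and independent of $u$. As a function of $(V_1,V_2,Y_0)$, it is the convolution of $\mathbf1_{p,m,q}$ with a smooth invariant kernel of compact support. On its support, the slopes of $Y_0$ have absolute value at most $\log M+O(1)$. The slopes of $V$ exceed these absolute values, and also $\log M$, by at least $B/2$.

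We insert the partition into \eqref{eqKernel} and unfold. The measure becomes the probability measure in $u$ times
\[
d\mu=\det(V_1)^{-(m+q)/2}\det(V_2)^{-(m+p)/2}\det(Y_0)^{(p-q)/2}\,d^*V_1\,d^*V_2\,d^*Y_0.
\]

\subsection{Fourier--Jacobi expansion}
Every point of $\mathbb H^{(n)}$ is uniquely of the form
\[
Z=\begin{pmatrix}X+iV+Z_0[\lambda]+\sym(\lambda^t\mu)&(Z_0\lambda+\mu)^t\\Z_0\lambda+\mu&Z_0\end{pmatrix},
\]
with $Z_0\in\mathbb H^{(m)}$, $V\in\PP_r$, $X$ real symmetric and $w=\binom\lambda\mu\in\mathcal W:=\R^{2m\times r}$. Put $\langle w',w\rangle=\sym(\lambda'^t\mu-\mu'^t\lambda)$. An integral element $\gamma$ of the corresponding Klingen parabolic subgroup has a Levi part $(U,\sigma)\in\GL_r(\Z)\times\Sp_{2m}(\Z)$. With $\rho w:=\sigma^{-t}wU^t$, it acts by
\[
(Z_0,V,w,X)\mapsto(\sigma Z_0,\ UVU^t,\ \rho w+\ell,\ UXU^t+S+\langle\ell,\rho w\rangle).
\]
Here $\ell\in\mathcal W_\Z$, and $S$ is congruent to $S_\ell=-\sym(\lambda_\ell^t\mu_\ell)$ modulo integral symmetric matrices.

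Put $\iota=\diag(1_p,-1_q)$ and $\iota_0=\diag(1_m,-1_m)$. Apply to $iY$ the partial inversion in the last $q$ variables, followed by a permutation. The imaginary axis becomes the fixed set of $Z\mapsto-\bar Z[\diag(\iota,1_m)]$. This set is given by
\[
Z_0=iY_0,\quad V=\diag(V_1,V_2),\quad w\in\LL:=\{w:\iota_0w\iota^t=w\},\quad X\in\mathcal X:=\{X:\iota X\iota^t=-X\}.
\]
The integral over $u$ becomes the integral over $X\in\mathcal X/\mathcal X_\Z$, followed by the integral over $w\in\LL/\LL_\Z$.

Translating $(w,X)$ to the origin and taking a Schur complement gives
\[
\Phi_\gamma(Z)=\det(U)\,\Phi_\sigma(Z_0)\det(V)/\det(\Xi),
\]
where
\[
\Xi=\frac{V+UVU^t}2+\frac{UXU^t-X+S+\langle\ell,w+\rho w\rangle-\langle w,\rho w\rangle}{2i}+Q[(\rho-1)w+\ell].
\]
The complex symmetric matrix $Q$ is defined, with $Z_0'=\sigma Z_0$, by
\[
2i\,Q[w]=Z_0'[\lambda]+\sym(\lambda^t\mu)-(Z_0'-\bar Z_0)^{-1}[Z_0'\lambda+\mu].
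\]
If $Z_0'=Z_0=iY_0$, then $Q=\frac14\diag(Y_0,Y_0^{-1})$. We only use the formula when $Z_0'$ is close to $Z_0$ and $Y_0$ is reduced. Then $\Re Q\gg M^{-1}$ and $\|Q\|\ll M$.

For an $r\times r$ matrix $R$ with positive eigenvalues, put
\[
W_k(R)=\frac{\det(R)^ke^{-\tr R}}{\Gamma_r(k)},\qquad\Upsilon(R)=\det(R)e^{r-\tr R}\leq1,
\]
where $\Gamma_r(k)=\pi^{r(r-1)/4}\prod_{j=0}^{r-1}\Gamma(k-j/2)$. Then $W_k\,d^*R$ is a probability measure on $\PP_r$. By Stirling's formula, $W_k(kR)$ is $k^{r(r+1)/4}\Upsilon(R)^k$ times a smooth function of $\delta\geq0$. We sum over $S$ with the Lipschitz formula
\begin{equation}\label{eqLipschitz}
\sum_{S=S^t\text{ integral}}\det\Big(\Xi+\frac S{2i}\Big)^{-k}=\frac{(4\pi)^{rk}}{2^{r(r-1)/2}\Gamma_r(k)}\sum_{T\in\PP_r(\Z)}\det(T)^{k-(r+1)/2}e^{-4\pi\tr(T\Xi)}.
\end{equation}
The integral over $X$ then imposes the condition
\begin{equation}\label{eqStar}
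T[U]-T\text{ is invariant under }\iota.
\end{equation}
Define
\[
\tilde T=\tfrac14(T+T[U]+T[\iota]+T[U\iota])=\diag(\tilde T_1,\tilde T_2),\qquad\Delta(T)=\det(T)/\det(\tilde T).
\]
By strict concavity of $\log\det$, we have $\Delta(T)\leq\exp(-c\min(1,d^2))$ if $U$ or $\iota$ moves $T$ by the distance $d$. After integration over $u$, the elements with Levi part $(U,\sigma)$ contribute
\begin{equation}\label{eqTerm}
\det(U)^k\Phi_\sigma(iY_0)^k\,2^{-r(r-1)/2}\sum_{\substack{T\in\PP_r(\Z)\\\eqref{eqStar}}}\frac{\Delta(T)^k\,W_k(4\pi\tilde TV)\,\vartheta(T)}{\det(T)^{(r+1)/2}}.
\end{equation}
Here
\begin{align*}
\vartheta(T)&=\int_{\LL/\LL_\Z}\sum_{\ell\in\mathcal W_\Z}e(\tr(TS_\ell))\,g_T(\ell,w)\,dw,\\
g_T(\ell,w)&=e(\phi_\ell(w))\exp\big(-4\pi\tr(TQ[(\rho-1)w+\ell])\big),\\
\phi_\ell(w)&=\tr\big(T(\langle\ell,w+\rho w\rangle-\langle w,\rho w\rangle)\big).
\end{align*}
Factors that refer to matrices of size zero are equal to 1.

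\subsection{Reduction to finite groups}
Call $(U,\sigma)$ \emph{admissible} if $U,\iota$ generate a finite group and $\sigma,\iota_0$ generate a finite group. Fix a smooth function $0\leq\kappa\leq1$, supported in a small neighbourhood of 1 and equal to 1 near 1. Insert the factor
\[
\kappa(|\Phi_\sigma(iY_0)|)\,\kappa(\Delta(T))\,\kappa(\Upsilon(4\pi\tilde TV/k))
\]
in \eqref{eqTerm}, and call the result $\mathcal K_{U,\sigma}$. Define
\[
\NN^M(k)=\frac1{v_n}\sum_{(p,m,q)}\int^\circ\chi_{p,m,q}\sum_{(U,\sigma)\text{ admissible}}\mathcal K_{U,\sigma}\,d\mu,
\]
where the integral is modulo $\GL_p(\Z)\times\GL_q(\Z)\times\GL_m(\Z)$.

\begin{proposition}\label{proReduction}
For large $M\leq k^{1/3}$, we have $\NN_n(k)=\NN^M(k)+O(k^Ce^{-cM})$.
\end{proposition}
\begin{proof}
Take $V_1,V_2,Y_0$ reduced and $u$ bounded. By Lemma \ref{lemCusp} we may first assume $\|V\|\ll k^2$. Let $(a_1,\dots,a_{2n})=(y_1^{1/2},\dots,y_n^{1/2},y_1^{-1/2},\dots,y_n^{-1/2})$. If $\gamma$ moves $iY$ by at most 1, then $\gamma_{ij}\ll a_i/a_j$. For large $B$, the gap in the slopes forces $\gamma$ into the Klingen parabolic subgroup.

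If $\sigma$ moves $iY_0$ by more than $c/M$, then $\gamma$ moves $iY$ by $\gg1/M$, because the projection to $\mathbb H^{(m)}$ does not increase distances. By \eqref{eqCrude}, these elements and those outside the parabolic subgroup contribute $\ll k^Ce^{-ck/M^2}\leq k^Ce^{-cM}$. For the remaining $\sigma$, Lemma \ref{lemFinite} applied to $\diag(Y_0^{-1},Y_0)$ shows that $\sigma$ and $\iota_0$ generate a finite group. So we may impose this condition and insert $\kappa(|\Phi_\sigma|)$. At most $M^{O(1)}$ matrices $\sigma$ remain.

Now use \eqref{eqTerm}. Since the minimum of $T$ is at least 1, we have $\vartheta(T)\ll M^{O(1)}$. Put $\mathcal E=\Delta(T)\Upsilon(4\pi\tilde TV/k)\leq1$. Then
\[
\mathcal E\ll\exp\big(-\pi\tr((T+T[U])V)/k\big)\leq\exp\big(-c(\|V\|+\tr T+\tr T[U])/k\big).
\]
The pair $(T,T[U])$ determines $U$ up to $O(1)$ choices, so $\sum_{T,U}\mathcal E\ll k^Ce^{-c\|V\|/k}$. We can therefore put back the region $\|V\|\gg k^2$. We can also discard any set of terms with $\mathcal E\leq e^{-cM/k}$.

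In the other terms, $U$ and $\iota$ move $T$ by $\ll\sqrt{cM/k}$, and $T$ is close to $kV^{-1}/4\pi$. The slopes of $T$ then lie between $-O(1)$ and $\log(k/M)+O(1)$. For small $c$, Lemma \ref{lemFinite} shows that $U$ and $\iota$ generate a finite group. The last two factors $\kappa$ equal 1 on these terms.
\end{proof}

\section{Technical lemmas}\label{secLemmas}
\subsection{Reduction theory}
The first lemma is a quantitative statement of Margulis type, proved by Minkowski's congruence argument.

\begin{lemma}\label{lemFinite}
There is $c=c(r)>0$ with the following property. Suppose the slopes of $T\in\PP_r$ lie in an interval of length $\log R$. If two elements of $\GL_r(\Z)$ move $T$ by at most $cR^{-1/2}$, then they generate a finite group.
\end{lemma}
\begin{proof}
Take $T=h^th$ in a Siegel set, with $h$ upper triangular. If $g$ moves $T$ by $d\leq1$, then $\hat g=hgh^{-1}$ satisfies $\hat g^t\hat g=1+O(d)$, and $g_{ij}\ll(t_j/t_i)^{1/2}$. Suppose also that $g\equiv1$ modulo a large fixed integer $N_1$. Then $g$ is upper unipotent, and so is $\hat g$. Hence $\hat g=1+O(d)$ and $g=1+O(d\sqrt R)$. If $d\sqrt R$ is small, then $g=1$.

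Let $s=\#\GL_r(\Z/N_1\Z)$. For small $c$, it follows that the ball of radius $s$ in the word metric injects into $\GL_r(\Z/N_1\Z)$. In an infinite group this ball would have more than $s$ elements.
\end{proof}

\begin{lemma}\label{lemBS}
There is a smooth function $\varpi\geq0$ on $\PP_r$, invariant under scaling, with $\sum_{g\in\GL_r(\Z)}\varpi(T[g])=1$. It is a finite sum of pieces. Each piece comes with a decomposition $r=r_1+\dots+r_l$ into blocks such that:
\begin{enumerate}
\item its support lies in a Siegel set, and $t_i\asymp t_j$ there when $i,j$ are in the same block;
\item it is a smooth function of $u$ and of the $(t_i/t_{i+1})^{1/2}\in[0,\infty)$;
\item every $g\in\GL_r(\Z)$ that fixes a point of its support is block upper triangular.
\end{enumerate}
\end{lemma}
\begin{proof}
By \cite{BS}, $\PP_r/\R_{>0}$ is the interior of a manifold with corners on which $\GL_r(\Z)$ acts smoothly, properly and cocompactly. Every orbit meets the chart with the coordinates in (2). The vanishing coordinates of a point of this chart define the blocks, and its stabilizer is block upper triangular. By properness, this stabilizer contains the stabilizers of all nearby points. Cover the quotient by finitely many such neighbourhoods and take a subordinate partition of unity.
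\end{proof}

\subsection{Sums and integrals}
\begin{lemma}\label{lemSmooth}
\begin{enumerate}
\item Let $a(x,\xi)$ and $\psi(x,\xi)$ be smooth, with $a$ compactly supported. Suppose that $\psi$ and $\partial_\xi\psi$ vanish at $\xi=0$, and that $\Re\psi\geq c|\xi|^2$ on the support of $a$. Then $a(x,\delta\xi)\exp(-\delta^{-2}\psi(x,\delta\xi))$ is a Schwartz function of $\xi$ that depends smoothly on $x$ and on $\delta\in[0,1]$.
\item Let $F(x,\xi)$ be a Schwartz function of $\xi\in\R^d$ that depends smoothly on $x$, and let $\Omega$ be a coset of a lattice. Then $(1+1/h)^{-d}\sum_{\xi\in\Omega}F(x,h\xi)$ is smooth in $x$ and in $h\in[0,\infty]$. For $h\ll1$, the sum differs from the corresponding integral by $O(h^A)$. For $h\gg1$, the terms $\xi\neq0$ contribute $O(h^{-A})$.
\end{enumerate}
All bounds depend polynomially on $1/c$ and on finitely many seminorms of the data.
\end{lemma}
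\begin{proof}
For (1), Taylor's formula gives $\delta^{-2}\psi(x,\delta\xi)=\sum\xi_i\xi_j\psi_{ij}(x,\delta\xi)$ with smooth $\psi_{ij}$. Every derivative is thus bounded by a polynomial in $\xi$ times $e^{-c|\xi|^2}$. For (2), use Poisson summation near $h=0$ and the decay of $F$ near $h=\infty$. Both estimates may be differentiated.
\end{proof}

\begin{lemma}\label{lemMellin}
Let $F$ be smooth on $[0,\infty)^{l+1}$ with support in a fixed compact set. There are polynomials $R_j$ of degree at most $l$ such that, for $0<\varepsilon<1/2$,
\[
\int_{z_0\cdots z_l=\varepsilon}F(z)\,\frac{dz_1}{z_1}\cdots\frac{dz_l}{z_l}=\sum_{0\leq j<J}\varepsilon^jR_j(\log\varepsilon)+O(\varepsilon^J|\log\varepsilon|^l).
\]
The implied constant is bounded by a $C^s$-norm of $F$, with $s=s(J,l)$.
\end{lemma}
\begin{proof}
The Mellin transform in $\varepsilon$ is $\int F(z)(z_0\cdots z_l)^{s-1}dz$. By partial integration, it is meromorphic and decays rapidly in vertical strips. Its poles lie at the non-positive integers and have order at most $l+1$. Shift the contour in the inversion formula to $\Re s=-J-1/2$.
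\end{proof}

\section{Existence of the expansion}\label{secExp}
\subsection{Local coordinates}\label{secLocal}
We integrate $Y_0$ over all of $\PP_m$ against $\varpi(Y_0^{-1})$. The matrix $\iota_0$ acts on $\mathbb H^{(m)}$ by $Z_0\mapsto-\bar Z_0$. The finite group generated by $\sigma$ and $\iota_0$ has bounded order and fixes the circumcentre of the orbit of $iY_0$. Hence $\sigma$ has fixed points in $i\PP_m$, and they form a connected totally geodesic submanifold. The distance from $iY_0$ to this submanifold is bounded by a constant times the distance from $iY_0$ to $\sigma(iY_0)$. A Siegel set in $i\PP_m$ is covered by finitely many Weyl translates of a symplectic Siegel set. By the Siegel property \cite{Bo}, $\sigma$ lies in a finite set independent of $M$ and $k$.

Let $G$ be the group generated by $U$ and $\iota$, and let $T^G$ be the average of $T$ over $G$. We unfold the integral over $(V_1,V_2)$. This leaves a sum over pairs $(T,U)$ modulo $\GL_p(\Z)\times\GL_q(\Z)$, which is the centralizer of $\iota$. Equivalently, we let $\iota$ vary in its $\GL_r(\Z)$-conjugacy class and sum over all triples $(T,U,\iota)$ with the weight $\varpi(T^G)$. Then $\tilde T_1$ and $\tilde T_2$ are the restrictions of $\tilde T$ to the two eigenlattices of $\iota$. By the Siegel property again, only finitely many pairs $(U,\iota)$ occur.

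Fix $\sigma$, $U$, $\iota$ and a piece of $\varpi$. The group $G$ preserves the flag of that piece. After a rational change of basis that preserves the flag, $G$ is block diagonal. We write $T=(T_{ab})_{a,b\leq l}$ in this basis.

For $a\leq b$, let $\mathcal S_{ab}=\mathcal S_{ab}^+\oplus\mathcal S_{ab}^-$ be the space of blocks $T_{ab}$, split into the eigenspaces of $\iota$. Let $s^\pm=s_{ab}^\pm$ be their dimensions, and let $c^\pm=c_{ab}^\pm$ be the rank of $T\mapsto T[U]-T$ on $\mathcal S^\pm_{ab}$. The $G$-invariants have dimension $s^+-c^+$. Taking adjoints for a $G$-invariant inner product shows that \eqref{eqStar} imposes $c^-$ conditions on $\mathcal S_{ab}$. So if $T=T^G+T'$, then $T'_{ab}$ ranges over a rational space of dimension $c^++s^--c^-$. We split the sum over $T$ into finitely many residue classes. In each class, the $T_{ab}^G$ and $T'_{ab}$ run independently over cosets of lattices.

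Insert $1=\int_0^\infty\varphi(\tr(T^G_{aa})/\tau_a)\,d\tau_a/\tau_a$ for each $a$, with a fixed $\varphi\in C_c^\infty(0,\infty)$. Define $\alpha$, $\xi$ and $\hat T$ by
\[
T_{ab}^G=\tau_a\alpha_{ab},\qquad T'_{ab}=\delta\sqrt{\tau_a\tau_b}\,\xi_{ab},\qquad
\hat T_{ab}=\frac{T_{ab}}{\sqrt{\tau_a\tau_b}}=\sqrt{\frac{\tau_a}{\tau_b}}\,\alpha_{ab}+\delta\xi_{ab}\qquad(a\leq b).
\]
On the support of the summand, $\alpha$ is bounded, $\hat T$ lies in a compact subset of $\PP_r$, and
\begin{equation}\label{eqRange}
1\ll\tau_1\ll\dots\ll\tau_l\ll k.
\end{equation}
Thus the vector
\[
\mathbf x=\Big(\frac1{\tau_1},\ \sqrt{\frac{\tau_1}{\tau_2}},\dots,\sqrt{\frac{\tau_{l-1}}{\tau_l}},\ \frac{\tau_l}k,\ \sqrt{\frac{\tau_l}{k\tau_1}}\Big)
\]
is bounded. For $r=0$ we put $\mathbf x=\delta$. The quantities $\delta$, $1/\tau_a$, $\tau_a/k$, $\hat T$ and $T_{ab}/\tau_a$ (for all $a,b$) are polynomials in $(\alpha,\xi,\mathbf x)$.

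Call a function \emph{tame} if it is smooth in $(\alpha,\xi,\mathbf x,Y_0)$, including where coordinates of $\mathbf x$ vanish, and each derivative is $\ll(M+|\xi|)^{O(1)}$. The piece of $\varpi(T^G)$ is tame, because block Gaussian elimination expresses the coordinates of Lemma \ref{lemBS} smoothly in terms of $\alpha$ and $\mathbf x$. We have $\Delta(T)=\Delta(\hat T)$ and $-\log\Delta(\hat T)\asymp|\delta\xi|^2$. By Lemma \ref{lemSmooth}, $\kappa(\Delta)\Delta^k$ is tame and is a Schwartz function of $\xi$.

\subsection{The remaining integrals}
\begin{lemma}\label{lemV}
The integral
\[
\int\chi\,\kappa(\Upsilon(4\pi\tilde TV/k))\,W_k(4\pi\tilde TV)\,\frac{d^*V_1\,d^*V_2}{\det(V_1)^{(m+q)/2}\det(V_2)^{(m+p)/2}}
\]
equals $k^{pq/2}\det(\tilde T_1/k)^{(m+q)/2}\det(\tilde T_2/k)^{(m+p)/2}\chi_k$, where $\chi_k$ is tame.
\end{lemma}
\begin{proof}
Substitute $V=(4\pi\tilde T/k)^{-1/2}R\,(4\pi\tilde T/k)^{-1/2}$. Apply Lemma \ref{lemSmooth}(1) to the $r(r+1)/2-pq$ entries of $R-1$. We obtain the formula, where $\chi_k$ is the value at $(k\tilde T^{-1}/4\pi,Y_0)$ of the convolution of $\mathbf1_{p,m,q}$ with an invariant kernel. This kernel is smooth, has support in a fixed ball, and depends smoothly on $\delta\geq0$.

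We show that $\chi_k$ is smooth in $\hat T$ and the $M\tau_a/k$. These variables lie in a compact set. Consider a point of it where exactly the first $a$ of the numbers $M\tau_b/k$ vanish. Near this point, the first $a$ blocks cut out sublattices of $\tilde T_1$ and $\tilde T_2$ whose slopes are far below $\log(k/M)$. The quotient lattices have slopes $\log(k/M)+O(1)$. On the relevant ball, the condition defining $\mathbf1_{p,m,q}$ therefore involves only $Y_0$ and the two quotient forms. The same is true of the convolution, because the kernel is invariant. So $\chi_k$ is a regular function of $Y_0$ and these quotient forms. After multiplication by $M/k$, the quotient forms are positive definite Schur complements that depend smoothly on our variables. Compactness gives bounds uniform in $M$. Passing from $M\tau_a/k$ to $\tau_a/k$ costs a power of $M$.
\end{proof}

The blocks give decompositions $\mathcal W=\bigoplus\mathcal W_a$ and $\LL=\bigoplus\LL_a$, and $\rho$ preserves each $\mathcal W_a$. Let $c_a$ be the rank of $\rho-1$ on $\LL_a$.

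\begin{lemma}\label{lemTheta}
After refining the residue classes of $T$, the function $\vartheta(T)\prod_a\tau_a^{c_a/2}$ is tame. If $(U,\sigma)=\pm(1,1)$, then $\vartheta(T)=1+O_M(\tau_1^{-A})$.
\end{lemma}
\begin{proof}
For $w,w_1\in\LL$ we have $\langle w,w_1\rangle\in\mathcal X$. So \eqref{eqStar} gives $\tr(T\langle\rho w,\rho w_1\rangle)=\tr(T\langle w,w_1\rangle)$. It follows that
\begin{equation}\label{eqShift}
g_T(\ell,w+w_1)=e(\phi_\ell(w_1))\,g_T(\ell+(\rho-1)w_1,w).
\end{equation}
Let $\LL^\rho$ be the kernel of $\rho-1$ on $\LL$. Choose rational complements compatible with the blocks, $\LL=\LL^\rho\oplus\LL'$ and $\mathcal W=(\rho-1)\LL\oplus\mathcal W'$. Let $D$ be a fundamental box for $\LL^\rho_\Z$ in $\LL^\rho$.

Conjugation by the integral matrices $u$ translates $\ell$ by $(\rho-1)\LL_\Z$. We may therefore sum over $\ell$ modulo this group and integrate over $D\times\LL'$. Write $\ell=\nu+(\rho-1)w_1$ with $\nu\in\mathcal W'$ and $w_1\in\LL'$. Both vectors have bounded denominators, and each $\nu$ arises from $O(1)$ classes $\ell$. Two applications of \eqref{eqShift} give
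\[
\vartheta(T)=\sum_\nu e_\nu(T)\int_De\big(2\tr(T\langle\nu,w_0\rangle)\big)\,dw_0\int_{\LL'}g_T(\nu,w)\,dw.
\]
Here $\nu$ runs over a lattice in $\mathcal W'$. The $e_\nu(T)$ are bounded and have a common period in $T$, so we may assume they are constant.

By scaling, the last integral equals
\[
\prod_a\tau_a^{-c_a/2}\int_{\LL'}g_{\hat T}(\hat\nu,w)\,dw,\qquad\hat\nu=(\sqrt{\tau_a}\,\nu_a)_a.
\]
The map $(w,\hat\nu)\mapsto(\rho-1)w+\hat\nu$ is injective. Hence this integral and its derivatives in $(\hat T,\hat\nu,Y_0)$ are $\ll M^{O(1)}\exp(-c\sum_a\tau_a|\nu_a|^2/M)$. The phase in the integral over $D$ is bilinear in the $\tau_a\nu_a$ and the $T_{ab}/\tau_a$. Regard $\hat T$, $T_{ab}/\tau_a$ and $1/\tau_a$ as independent variables. A term with $\nu_a=0$ does not depend on $1/\tau_a$. A term with $\nu_a\neq0$ vanishes to infinite order at $1/\tau_a=0$. So the series can be differentiated term by term and is tame. If $\rho=1$, the term $\nu=0$ equals 1, which gives the last assertion.
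\end{proof}

Let $c_0$ be the codimension in $i\PP_m$ of the fixed set of $\sigma$. Use the bounded model of $\mathbb H^{(m)}$ centred at a fixed point. There $\sigma$ acts by $z\mapsto vzv^t$ with $v$ unitary of finite order, and $\Phi_\sigma$ is a root of unity times $\det(1-z\bar z)/\det(1-vzv^t\bar z)$. Thus $\Phi_\sigma(iY_0)$ is a constant root of unity times $e^{-\psi}$, where $\psi$ vanishes to second order on the fixed set. By Section \ref{secLocal}, $\Re\psi$ is at least a constant times the squared distance to that set. The range of $Y_0$ has volume $M^{O(1)}$. So Lemma \ref{lemSmooth}(1), in normal coordinates, shows that the $Y_0$-integral produces $\delta^{c_0}$ times a tame function.

\subsection{The sum over $T$}
We collect the powers of $k$ and $\tau_a$. Up to tame factors, $\det(T)^{(r+1)/2}$ is $\prod_{a\leq b}(\tau_a\tau_b)^{(s^++s^-)/2}$. The factor in Lemma \ref{lemV} is $\prod_a(\tau_a/k)^{mr_a/2}\prod_{a\leq b}(\tau_a\tau_b/k)^{s^-/2}$. Hence $\NN^M(k)$ is a sum of boundedly many terms
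\begin{equation}\label{eqLocalSum}
\zeta^k\int\delta^{c_0}\prod_a\frac{(\tau_a/k)^{mr_a/2}}{\tau_a^{c_a/2}}\prod_{a\leq b}\frac{\delta^{s^-}}{(\tau_a\tau_b)^{s^+/2}}\ \sum_TF(\alpha,\xi,\mathbf x)\prod_a\frac{d\tau_a}{\tau_a}.
\end{equation}
Here $\zeta$ is a root of unity from a fixed finite set. The function $F$ is smooth, compactly supported in $(\alpha,\mathbf x)$ and Schwartz in $\xi$, with seminorms $M^{O(1)}$. Let $N_0$ be an even common multiple of the orders of the $\zeta$.

The variable $\alpha_{ab}$ has mesh $1/\tau_a$, and $\xi_{ab}$ has mesh $h_{ab}=(k/\tau_a\tau_b)^{1/2}$. By Lemma \ref{lemSmooth}(2), the expression \eqref{eqLocalSum} equals
\begin{equation}\label{eqLocal}
\zeta^k\int\mm\,F_1(\mathbf x,(h_{ab}))\prod_a\frac{d\tau_a}{\tau_a}.
\end{equation}
Here $F_1$ is smooth in $\mathbf x$ and in $h_{ab}\in[0,\infty]$, is compactly supported in $\mathbf x$, and has derivatives $M^{O(1)}$. The weight is
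\begin{equation}\label{eqWeight}
\mm=\delta^{c_0}\prod_a\Big(\frac{\tau_a}k\Big)^{(mr_a-c_a)/2}\delta^{c_a}\prod_{a\leq b}\mathsf a_{ab}^{\,s^+-c^+}\,\mathsf b_{ab}^{\,c^+}\,\mathsf o_{ab}^{\,s^--c^-}\,\delta^{c^-},
\end{equation}
where
\[
\mathsf a_{ab}=\sqrt{\tau_a/\tau_b},\qquad\mathsf b_{ab}=\delta(1+h_{ab}),\qquad\mathsf o_{ab}=\delta(1+1/h_{ab}).
\]

\begin{proposition}\label{proExpM}
There are polynomials $P_j^M$ of degree at most $n$, depending on $k$ only modulo $N_0$, such that
\[
\NN^M(k)=\sum_{0\leq j<J}k^{-j/4}P_j^M(L)+O_J(M^{C_J}k^{-J/4}L^n).
\]
If $n=2$, only even $j$ occur.
\end{proposition}
\begin{proof}
For $r=0$, apply Taylor's formula in $\delta$. Otherwise use a smooth partition of unity in \eqref{eqLocal}. First choose signs such that $\varrho_a=(\tau_a/\sqrt k)^{\pm1}\ll1$. Then order these numbers as
\[
\varrho_{(0)}:=1\gg\varrho_{(1)}\gg\dots\gg\varrho_{(l)}\gg\varrho_{(l+1)}:=\delta.
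\]
Put $z_i=(\varrho_{(i+1)}/\varrho_{(i)})^{1/2}$ for $0\leq i\leq l$. These variables are bounded and have product $k^{-1/4}$. The coordinates of $\mathbf x$ are monomials in $z$ with non-negative integral exponents. For each $h_{ab}$, and for each argument of the partition of unity, either it or its inverse is such a monomial. Also $\mm$ is a polynomial in $z$. So Lemma \ref{lemMellin} applies with $\varepsilon=k^{-1/4}$.

Let $n=2$. If $r=1$, no $h_{ab}$ occurs, and we use $z=(\tau_1^{-1/2},(\tau_1/k)^{1/2})$. If $r=2$, only $h=h_{1l}$ occurs. We use
\[
z=(\sqrt{\tau_1/\tau_l},\,h,\,\tau_l/k)\quad\text{for }h\ll1,\qquad z=(\sqrt{\tau_1/\tau_l},\,1/h,\,1/\tau_1)\quad\text{for }h\gg1,
\]
omitting the first variable if $l=1$. In each case $\mathbf x$ and $\mm$ are polynomial in $z$, and the product of the variables is $k^{-1/2}$.
\end{proof}

\subsection{Removing the parameter $M$}\label{secRemove}
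Fix a residue class modulo $N_0$, and let $M\leq M'\leq2M$. Take $k_1\asymp M^A$ in this class. By Propositions \ref{proReduction} and \ref{proExpM},
\[
\sum_{j<J}k^{-j/4}(P_j^M-P_j^{M'})(\log k)\ll M^{C_J}k_1^{-J/4}\log^nk_1
\]
for $k=k_1(1+N_0)^\nu$ and bounded $\nu\geq0$. The left side is an exponential polynomial in $\nu$ with fixed frequencies and bounded degrees. Its coefficients are fixed linear combinations of finitely many of its values. So for $j<J$, the coefficients of $P_j^M-P_j^{M'}$ are $\ll M^{C_J}k_1^{-1/4}\log^{2n}k_1$.

Since $A$ is arbitrary, $P_j^M$ converges to a polynomial $P_j^\infty$ faster than any power of $1/M$. Now apply both propositions with $J+1$ in place of $J$ and with $M=k^\epsilon$, for a small $\epsilon=\epsilon(J)$. This gives
\begin{equation}\label{eqExpansion}
\NN_n(k)=\sum_{0\leq j<J}k^{-j/4}P_j^\infty(L)+O_J(k^{-J/4}L^n).
\end{equation}
It remains to prove the following.

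\begin{proposition}\label{proFixed}
For each fixed large $M$, as $k\to\infty$,
\[
\NN^M(k)=2\frac{\Gamma_n'}{\Gamma_n}(k)-2n\log(4\pi)+2\gamma_n^\pm+(d_n^\pm+o(1))\,\delta^{n-1}L^2.
\]
\end{proposition}

Indeed, $\Gamma_n'/\Gamma_n(k)-n\log k$ has an expansion in powers of $1/k$. So the proposition determines $P_j^M$ for $j<2n-2$, and also the coefficients of degree at least 2 of $P^M_{2n-2}$. These do not depend on $M$ and pass to the limit. Together with \eqref{eqExpansion}, this gives Theorem \ref{thmMain}. Corollary \ref{corTwo} follows because $\Lambda(2)=\pi/6$.

\section{Size of the terms}\label{secSize}
From now on $M$ is fixed and implied constants may depend on it. A quantity is \emph{small} if it is $O(\delta^{n-1}L)$.

\subsection{Exponents}
Consider a term \eqref{eqLocal}. We attach $n$ indices to it. Each of the $r_a$ indices in block $a$ gets the value $\theta_i=\log(\tau_a)/L$. The $m$ remaining indices get $\theta_i=1$. By \eqref{eqRange}, $\theta$ lies within $O(1/L)$ of a polytope in $[0,1]^n$. For $i$ in block $a$ and $j$ in block $b$,
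\begin{equation}\label{eqSizes}
\mathsf a_{ab}\asymp\delta^{|\theta_i-\theta_j|},\qquad\mathsf b_{ab}\asymp\delta^{\min(1,\theta_i+\theta_j)},\qquad\mathsf o_{ab}\asymp\delta^{\min(1,2-\theta_i-\theta_j)}.
\end{equation}
So $\mm\asymp\delta^{E(\theta)}$ with $E$ piecewise linear. The last two exponents in \eqref{eqSizes} are at least the first. They are strictly larger if $0<\theta_i,\theta_j<1$.

We use the following principle repeatedly. Suppose a continuous piecewise linear function $E$ on a polytope is at least $n-1$, with equality on a set of dimension at most $d$. Then $E-(n-1)$ is at least a constant times the distance to this set. Hence
\begin{equation}\label{eqPrinciple}
\int\delta^E\prod_a\frac{d\tau_a}{\tau_a}\ll\delta^{n-1}L^d.
\end{equation}
The part where $\theta$ is at distance more than $H/L$ from the set gains a factor $e^{-cH}$.

We need two lower bounds for $E$. For the first, distribute the eigenvalues $\pm1$ of $\iota$ among the indices of each block. Put $\eta_i=\pm(1-\theta_i)$ accordingly, and $\eta_i=0$ for the $m$ remaining indices. Since $\mathsf b\ll\mathsf a$, $\delta\leq\mathsf o$ and $\delta\ll(\tau_a/k)^{1/2}$, we get
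\[
E\geq E_0:=\sum_{i<j}\min(1,|\eta_i-\eta_j|).
\]

\begin{lemma}\label{lemE0}
Let $\eta_1\geq\dots\geq\eta_n$. Then $E_0\geq(n-1)\min(1,\eta_1-\eta_n)$. If $\eta_1-\eta_n\geq1$, then $E_0=n-1$ exactly on the union of the following sets:
\begin{itemize}
\item[$\mathcal T_1$:] $n-1$ of the $\eta_i$ coincide;
\item[$\mathcal T_2$:] $n\geq3$, $\eta_1-\eta_n=1$ and $\eta_2=\dots=\eta_{n-1}$.
\end{itemize}
\end{lemma}
\begin{proof}
For each $1<i<n$, group the pairs $(1,i)$ and $(i,n)$, and use $\min(1,x)+\min(1,y)\geq\min(1,x+y)$. For $x+y\geq1$, equality holds exactly when $xy=0$ or $x+y=1$. Equality in the lemma also requires the pairs not involving $1$ or $n$ to contribute zero.
\end{proof}

For the second bound, distribute the eigenvalues $\zeta_i$ of $U$ among the indices of each block. Give the $m$ remaining indices the eigenvalues of $(C_\sigma Z_0+D_\sigma)^{-1}$, where $(C_\sigma,D_\sigma)$ is the lower block row of $\sigma$ and $Z_0\in i\PP_m$ is a fixed point.

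The sum $c_{ab}^++c_{ab}^-$ is at least the rank of $T\mapsto T[U]-T$ on $\mathcal S_{ab}$. This rank is the number of pairs $\{i,j\}$ in that block with $\zeta_i\zeta_j\neq1$. The same lower bound holds for $c_a$ and for $c_0$. Indeed, $w\mapsto Z_0\lambda+\mu$ identifies $\LL_a$ with a real form of $\mathbb C^{m\times r_a}$, and the tangent space of $i\PP_m$ is a real form of that of $\mathbb H^{(m)}$. On these complex spaces $\rho$ and $\sigma$ act with eigenvalues $\zeta_i\zeta_j$. The rank of a complex linear map on a real form is at least its complex rank. Using $\mathsf o\ll\mathsf a$ and $\delta\leq\mathsf b\ll\mathsf a$ in \eqref{eqWeight}, we obtain
\begin{equation}\label{eqEzeta}
E\geq\sum_{i\leq j}E_{ij},\qquad E_{ij}=\begin{cases}|\theta_i-\theta_j|&\text{if }\zeta_i\zeta_j=1,\\\min(1,\theta_i+\theta_j)&\text{otherwise.}\end{cases}
\end{equation}

\subsection{The surviving terms}
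A \emph{reflection} is an element of order 2 whose $(-1)$-eigenspace is a line.

\begin{proposition}\label{proSurvive}
Let $(U,\sigma)\neq\pm(1,1)$.
\begin{enumerate}
\item In a pure type, the terms with $T[U]\neq T$ are small unless $U$ or $-U$ is a reflection.
\item In a mixed type, the contribution is small unless $m=0$, $\{p,q\}=\{1,n-1\}$ and $U=\pm\iota$.
\end{enumerate}
In the exceptional cases, the majorant becomes small after multiplication by $\tau_1^{-A}$.
\end{proposition}
\begin{proof}
If all $\zeta_i$ are equal, they are not real. Then $m=n$ and $E\geq n(n+1)/2$, which suffices. Otherwise choose $j$ with $\theta_j$ maximal. Then choose $i$ with $\theta_i$ maximal subject to $\zeta_i\neq\zeta_j$. Put $s=\min(1,\theta_i+\theta_j)$. For every index $u\neq i$, at least one of $\zeta_i\zeta_u$ and $\zeta_j\zeta_u$ differs from 1. So $E_{iu}+E_{ju}\geq s$ by the triangle inequality. These pairs are all distinct, and hence
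\begin{equation}\label{eqLower}
E\geq(n-1)s+E_{ii}+\sum_{\substack{u\leq v\\u,v\notin\{i,j\}}}E_{uv}.
\end{equation}

\emph{The range $s=1$.} Here $E\geq n-1$. Suppose equality holds. Then the $\theta_u$ with $u\notin\{i,j\}$ have a common value $\theta_*$, and $E_{iu}+E_{ju}=1$ for all $u\neq i$. If $n\geq3$, fix $u\notin\{i,j\}$ and write $\{i,j\}=\{i',j'\}$ with $\zeta_{i'}\zeta_u\neq1$. Then
\[
\min(1,\theta_{i'}+\theta_*)+|\theta_{j'}-\theta_*|\leq1.
\]
This forces $\theta_*=\theta_{j'}$ or $\theta_i+\theta_j=1$. If $n=2$, put $(i',j')=(i,j)$. In all cases the equality set lies in at most two planes. Outside finitely many lines in these planes, all coordinates of $\theta$ lie in $(0,1)$, and $\theta_{i'}$ differs from all the others.

Suppose equality holds at a point outside these lines. Then $m=0$. From $E_{ii}=0$ we get $\zeta_i=\pm1$. So $E_{ij}=1$ and $E_{jj}=0$, which gives $\zeta_j=-\zeta_i$. From $E_{uv}=0$ we see that all the other eigenvalues equal $\zeta_{j'}$. Thus $U$ or $-U$ is a reflection. The index $i'$ forms a block by itself, so $U$ is scalar on each block and commutes with $\iota$. If two indices other than $i'$ had different eigenvalues of $\iota$, they would give a factor $\mathsf o$ in \eqref{eqWeight}, and \eqref{eqEzeta} would be strict. Hence $\iota=\pm1$ or $\iota=\pm U$.

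\emph{The range $s<1$, pure type.} Every pair with $\zeta_u\zeta_v\neq1$ has $\theta_u+\theta_v\leq\theta_i+\theta_j$. This is clear if $\zeta_u$ or $\zeta_v$ differs from $\zeta_j$. Otherwise $\zeta_j$ is not real, its conjugate occurs in the same block, and $\theta_i=\theta_j$. So every non-zero block of $T'$ has mesh $h_{ab}\gg\delta^{s-1}$. By Lemma \ref{lemSmooth}(2), the condition $T'\neq0$ lets us add $A(1-s)$ to $E$. By \eqref{eqLower}, the new exponent exceeds $n-1$.

\emph{The range $s<1$, mixed type.} Here $m=0$, so $p,q\geq1$. Compare an index where $\theta$ is minimal with an index carrying the opposite eigenvalue of $\iota$. This shows $\max\eta-\min\eta>1$. By Lemma \ref{lemE0}, $E\geq n-1$, and equality is possible only on $\mathcal T_1$. Outside finitely many lines of $\mathcal T_1$, the vector $\theta$ takes two distinct values in $(0,1)$, with multiplicities $n-1$ and $1$. At such a point $\iota$ is scalar on each block, so it commutes with $U$, and $\{p,q\}=\{1,n-1\}$. The equality $E=E_0$ forces all $c_{ab}^+=0$. Thus $U$ is $\pm1$ on each eigenspace of $\iota$, and $U=\pm\iota$.

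Apart from the exceptional cases, the equality set therefore has dimension at most 1. In the exceptional cases, it meets $\{\min\theta=0\}$ in dimension at most 1. Now apply \eqref{eqPrinciple}.
\end{proof}

\subsection{Replacing sums by integrals}\label{secReplace}
Let $\beta(V)\in[0,1]$ be a regular function, invariant under $\GL_p(\Z)\times\GL_q(\Z)$. We take it equal to 1 if all slopes of $V$ are at most $L+C$, and equal to 0 if one exceeds $L+2C$. For large $C$, replacing $\chi$ by $\chi\beta$ does not change $\NN^M(k)$, because of the factors $\kappa$ and the integrality of $T$. After this replacement, \eqref{eqRange} also holds for real $T$ in the support. The summand of \eqref{eqLocalSum} still has bounded derivatives in $\alpha$, with rapid decay in $\xi$.

By Poisson summation, we may replace the sum over $T^G$, for fixed $T'$, by the corresponding integral. The error is bounded by the previous majorant times $\tau_1^{-A}$. This is small in the exceptional cases of Proposition \ref{proSurvive}.

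It is also small for $(U,\sigma)=\pm(1,1)$ in a mixed type. There $\max\eta-\min\eta\geq1-\min\theta$. So by Lemma \ref{lemE0}, $E_0+A\min\theta\geq n-1$. Equality holds only on the part of $\mathcal T_1\cup\mathcal T_2$ where $\min\theta=0$, which has dimension at most 1. For the same reason, Lemma \ref{lemTheta} lets us replace $\vartheta$ by 1 in these terms. Afterwards the factors $\kappa$ can be removed at an exponentially small cost.

The function $T\mapsto\det(T)^{-(r+1)/2}W_k(4\pi TV)$ has Fourier transform $S\mapsto\det(1+SV^{-1}/2i)^{-k}$; this is the identity behind \eqref{eqLipschitz}. We now integrate over the diagonal blocks of $T$ for $\iota$ and sum over the off-diagonal block. By Poisson summation only $S\in\mathcal X_\Z$ remain. So, up to a small error, the pairs $\pm(1,1)$ in a mixed type contribute
\begin{equation}\label{eqIdentity}
\frac2{v_n}\int^\circ\chi\beta\sum_{S\in\Z^{p\times q}}\det\big(1+\tfrac14V_1^{-1}SV_2^{-1}S^t\big)^{-k}d\mu.
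\end{equation}

\section{Main term}\label{secMain}
The main term comes from the terms $T[U]=T$ in the pure types and from $S=0$ in \eqref{eqIdentity}. For a $\GL_n(\Z)$-invariant function $\phi$, put
\[
\Sigma(\phi)=\frac{2^{-n(n-1)/2}}{v_n}\sideset{}{^\pm}\sum_T\frac{\phi(T)}{\det(T)^{(n+1)/2}}
=\frac{2^{-n(n-1)/2}}{v_n}\sum_{T\in\PP_n(\Z)}\frac{\varpi(T)\phi(T)}{\det(T)^{(n+1)/2}}\sum_{U\in\Aut(T)}\det(U)^k.
\]

\subsection{Counting classes}
\begin{lemma}\label{lemCount}
Let $\phi$ be regular and invariant, and let $x\geq2$. Suppose that on its support $\det T$ is bounded above and the largest slope is at least $\log x-O(1)$. Then
\[
\Sigma(\phi)=\frac1{v_n}\int_{\FF_n}\phi\,d^*T+O(x^{-(n-1)/2}\log x).
\]
The implied constant does not depend on the bound for $\det T$.
\end{lemma}
\begin{proof}
Use the pieces of $\varpi$ and the scales $\tau_a$ of Section \ref{secLocal}. Write $t_i=\tau_a$ for $i$ in block $a$, so that $t_n\gg x$.

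For $U=\pm1$, Poisson summation gives the integral. The error, as a density for $\prod d\tau_a/\tau_a$, is
\[
\ll\min(1,t_1^{-A})\prod_{i<j}\sqrt{t_i/t_j}=\min(1,t_1^{-A})\Big(\frac{t_1}{t_n}\Big)^{(n-1)/2}\prod_{1<u<v<n}\sqrt{t_u/t_v}.
\]

Let $U\neq\pm1$ have eigenvalues $\zeta_u$. Counting the $U$-invariant $T$ gives the density $\prod_{u\leq v}w_{uv}$. Here $w_{uv}=\sqrt{t_u/t_v}$ if $\zeta_u\zeta_v=1$, and $w_{uv}=(t_ut_v)^{-1/2}$ otherwise, and all $t_u\gg1$. Choose $i$ with $\zeta_i\neq\zeta_n$. As in the proof of \eqref{eqLower}, $w_{iu}w_{un}\ll(t_it_n)^{-1/2}$ for each $u\neq i$. So the density is
\[
\ll(t_it_n)^{-(n-1)/2}\prod_{\substack{u<v\\u,v\notin\{i,n\}}}\sqrt{t_u/t_v}.
\]
In both cases, the integral of the last product over the other variables costs at most one logarithm. The lemma follows.
\end{proof}

Fix a smooth function $\omega$ on $(0,\infty)$ with $\omega(x)+\omega(1/x)=1$ and $\omega(x)=1$ for $x\geq2$. Put $\Psi(x)=\Sigma(T\mapsto\omega(x/\det T))$. The lemma gives $x\Psi'(x)=1+O(x^{-(n-1)/2n}\log x)$. Hence, for some constant $\gamma$,
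\begin{equation}\label{eqPsi}
\Psi(x)=\log x+\gamma+O(x^{-(n-1)/2n}\log x).
\end{equation}
The integral $\int_0^\infty\Psi(x)x^{-s-1}dx$ is $s^{-2}+\gamma s^{-1}+O(1)$. It is also the product of the series in \eqref{defGamma} with $\int_0^\infty\omega(x)x^{-s-1}dx=s^{-1}+O(s)$. This proves \eqref{defGamma} and shows that $\gamma=\gamma_n^\pm$.

\subsection{Evaluation}
Put $\chi_+=\chi_{n,0,0}$, so that $\chi_{0,0,n}(Y)=\chi_+(Y^{-1})$. Write $\omega$ also for $\omega(\det Y)$. For a function $\phi$ on $\FF_n$, let
\[
\phi^\vee(T)=\int_{\PP_n}\phi(Y)\,\kappa(\Upsilon(4\pi TY/k))\,W_k(4\pi TY)\,d^*Y.
\]
The terms $T[U]=T$ in the two pure types contribute exactly $2\Sigma(\chi_+^\vee)$.

In the term $S=0$ of \eqref{eqIdentity} we may remove $\beta$. Indeed, the region $y_1\gg k$, $y_n\ll1$ and its image under inversion have volume $O(\delta^{n-1}L)$. By \eqref{eqPartition}, the sum over the mixed types is then
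\[
\frac1{v_n}\int_{\FF_n}(1-\chi_{n,0,0}-\chi_{0,0,n})\,d^*Y=\frac2{v_n}\int_{\FF_n}(\omega-\chi_+)\,d^*Y.
\]
The function $\omega-\chi_+$ is regular and supported where $\det Y\gg1$ and $y_n\ll1$. So $(\omega-\chi_+)^\vee$ satisfies the hypotheses of Lemma \ref{lemCount} with $x=k$. Its integral is that of $\omega-\chi_+$, up to $O(e^{-ck})$. The last display is therefore $2\Sigma((\omega-\chi_+)^\vee)$, up to a small error.

The two contributions add up to $2\Sigma(\omega^\vee)$. By \eqref{eqPsi},
\begin{equation}\label{eqMainTerm}
\begin{split}
2\Sigma(\omega^\vee)&=2\int_{\PP_n}\Psi\Big(\frac{\det R}{(4\pi)^n}\Big)\kappa(\Upsilon(R/k))\,W_k(R)\,d^*R\\
&=2\frac{\Gamma_n'}{\Gamma_n}(k)-2n\log(4\pi)+2\gamma_n^\pm+O(\delta^{n-1}L).
\end{split}
\end{equation}

\section{Secondary term}\label{secSecond}
Three families remain: the terms $S\neq0$ in \eqref{eqIdentity}, and the two exceptional cases of Proposition \ref{proSurvive}. Put
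\[
\mathfrak d=\frac{v_{n-1}}{2v_n}\Big(\frac{4\pi}k\Big)^{(n-1)/2}=\frac{(4\pi)^{(n-1)/2}}{2\Lambda(n)}\,\delta^{n-1}.
\]

\subsection{Transvections}
Let $y_1,\dots,y_n$ be the Siegel coordinates of $\diag(V_1,Y_0,V_2^{-1})$, and put $\eta_i=\log(y_i)/L$. The determinant in \eqref{eqIdentity} is at least $1+c\sum S_{ij}^2y_j/y_i$, where $i$ belongs to the first block and $j$ to the last. So the sum over $S\neq0$ is
\[
\ll\min\Big(1,\frac{y_1}{ky_n}\Big)^A\prod_{i,j}\big(1+\delta\sqrt{y_i/y_j}\big).
\]
Including the measure, the density for $\prod dy_i/y_i$ is
\begin{equation}\label{eqMajorant}
\ll\delta^{E_0+A\max(0,\,1-\eta_1+\eta_n)}.
\end{equation}
By Lemma \ref{lemE0}, the exponent is at least $n-1$, with equality only on $\mathcal T_1\cup\mathcal T_2$. If $m\geq1$, or if $p,q\geq2$, then some $\eta_i$ vanishes at each point of the equality set. That set then has dimension at most 1, and the contribution is small.

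This leaves the $\epsilon_n$ types with $m=0$ and $\{p,q\}=\{1,n-1\}$. For a fixed real number $C_1$ of either sign, let
\[
\mathcal J(C_1)=\frac1{2v_n}\iint\sum_{0\neq S\in\Z^{n-1}}\Big(1+\frac{V^{-1}[S]}{4t}\Big)^{-k}\frac{d^*V}{\det(V)^{1/2}}\,\frac{dt}{t^{(n+1)/2}}.
\]
The integral is over the $V\in\FF_{n-1}$ and $t>0$ for which $\log t$ and all slopes of $V$ lie in $[-C_1,L+C_1]$. Each of the $\epsilon_n$ types contributes an amount between $\mathcal J(-C)$ and $\mathcal J(C)$.

\begin{lemma}\label{lemJ}
We have $\mathcal J(C_1)=(n-\frac32+o(1))\,\mathfrak dL^2$.
\end{lemma}
\begin{proof}
Here $\eta_1,\dots,\eta_{n-1}$ come from $V$, and $\eta_n=-\log(t)/L$. In this range the equality set is the union of one triangle in $\mathcal T_1$ and, for $n\geq3$, one triangle in $\mathcal T_2$. By \eqref{eqMajorant}, the points at distance more than $H/L$ from these triangles contribute $O(e^{-cH}\delta^{n-1}L^2)$. The points within $L^{-1/2}$ of their edges contribute $O(\delta^{n-1}L^{3/2})$. On the rest we let $k\to\infty$ and then $H\to\infty$.

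Near the first triangle, the slopes of $V$ differ by $O(H)$, and $ty_{n-1}/k\to\infty$. The sum over $S$ is a Riemann sum, asymptotic to $(4\pi t/k)^{(n-1)/2}\det(V)^{1/2}$. So the density in the coordinates $(\log t,\log\det V)$ tends to $\mathfrak d$. The triangle is
\[
0<\log t<L,\qquad L-\log t<\frac{\log\det V}{n-1}<L.
\]
Its area is $(n-1)L^2/2$.

Near the second triangle, write $V=u\diag(y,V_*)u^t$ with $V_*\in\FF_{n-2}$. Then $\log(yt/k)=O(H)$, and $\log y$ exceeds the slopes of $V_*$ by $\gg\sqrt L$. Only the vectors $S=(s,0,\dots,0)$ contribute in the limit, and $V^{-1}[S]=s^2/y$ for them. The variable $u$ runs over a torus modulo $\pm1$, of volume $\frac12$. The density in the coordinates $(\log t,\log\det V_*)$ is thus asymptotically
\[
\frac{v_{n-2}}{4v_n}\int_0^\infty\sum_{s\neq0}e^{-ks^2/(4yt)}(yt)^{-(n-1)/2}\frac{dy}y=\frac{v_{n-2}\Lambda(n-1)}{2v_n}\Big(\frac{4\pi}k\Big)^{(n-1)/2}=\mathfrak d.
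\]
The triangle is $0<\log t<L$, $0<\log\det V_*<(n-2)(L-\log t)$. Its area is $(n-2)L^2/2$. Adding the two areas proves the lemma.
\end{proof}

The terms $S\neq0$ therefore contribute
\begin{equation}\label{eqTransvection}
\epsilon_n\big(n-\tfrac32+o(1)\big)\,\mathfrak dL^2.
\end{equation}

\subsection{Reflections in the pure types}
Modulo $\GL_n(\Z)$, we may take the $(-1)$-eigenspace of the reflection $U$ to be the last coordinate axis. For $x=(x',x_n)$ we then have $Ux=(x',-x_n-\nu\cdot x')$ with $\nu\in\Z^{n-1}$. The unipotent part of the stabilizer of the axis reduces $\nu$ modulo 2. This leaves $2^{n-1}$ choices of $\nu$ and the group $\GL_{n-1}(\Z)\times\GL_1(\Z)$. Write
\[
T[x]=T_1[x']+t\Big(x_n+\frac{R\cdot x'}{2t}\Big)^2,\qquad S=R-t\nu\in\Z^{n-1}.
\]
A direct calculation gives
\[
T^G[x]=T_1[x']+\frac{(S\cdot x')^2}{4t}+t\Big(x_n+\frac{\nu\cdot x'}2\Big)^2,\qquad T'[x]=(S\cdot x')\Big(x_n+\frac{\nu\cdot x'}2\Big),
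\]
and $\Delta(T)=(1+T_1^{-1}[S]/4t)^{-1}$. So fixing $T'$ means fixing $S$, and $T[U]\neq T$ means $S\neq0$.

For fixed $S$, the variable $t$ is an integer and $T_1$ runs over a translate of the half-integral matrices. This lattice has covolume $2^{-(n-1)(n-2)/2}$. By Section \ref{secReplace}, we may replace these two sums by integrals. The powers of 2 cancel, since
\[
2^{-n(n-1)/2}\cdot2^{(n-1)(n-2)/2}\cdot2^{n-1}=1.
\]
Up to a small error, the reflections in one pure type contribute the average over $\nu$ of
\[
\frac{(-1)^k}{4v_n}\int_0^\infty\!\!\int_{\FF_{n-1}}\sum_{S\neq0}\kappa(\Delta)\,(\chi_+\beta)^\vee(T^G)\Big(1+\frac{T_1^{-1}[S]}{4t}\Big)^{-k}\frac{d^*T_1}{\det(T_1)^{1/2}}\,\frac{dt}{t^{(n+1)/2}}.
\]
On the support of $\kappa(\Delta)$, the slopes of $T^G$ are $\log t$ and those of $T_1$, up to $O(1)$. So, up to exponentially small errors, this expression is $(-1)^k$ times a number between $\frac12\mathcal J(-C)$ and $\frac12\mathcal J(C)$.

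There are two pure types. For $n\geq3$, the negatives of the reflections contribute the same amount again, because $nk$ is even. For $n=2$ they are themselves reflections. By Lemma \ref{lemJ}, the total is
\begin{equation}\label{eqPure}
(-1)^k\epsilon_n\big(n-\tfrac32+o(1)\big)\,\mathfrak dL^2.
\end{equation}

\subsection{Reflections in the mixed types}
Let the type be $(n-1,0,1)$ and $U=\pm\iota$. Then $\det(U)^k=(-1)^k$. Condition \eqref{eqStar} says that $T=\diag(T_1,t)$, and then $\Delta(T)=1$. By Section \ref{secReplace}, we may replace the sum in \eqref{eqTerm}, together with its power of 2, by
\[
2^{-(n-1)}\iint\frac{W_k(4\pi TV)}{(t\det T_1)^{(n+1)/2}}\,dT_1\,dt=(4\pi)^{(n-1)/2}\frac{\Gamma(k-\frac{n-1}2)}{\Gamma(k)}\det(V_1)^{1/2}V_2^{(n-1)/2}.
\]
Here we used $\Gamma_n(k)=\pi^{(n-1)/2}\Gamma(k)\Gamma_{n-1}(k-\frac12)$. The powers of $V_1$ and $V_2$ cancel those in $d\mu$. Moreover,
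\[
\int_0^\infty\!\!\int_{\FF_{n-1}}\chi\beta\,d^*V_1\,d^*V_2=(n-1)v_{n-1}L^2+O(L).
\]
Each of the two matrices $U$ has the weight $1/4v_n$, and there are $\epsilon_n$ such types. The total is
\begin{equation}\label{eqMixed}
(-1)^k\epsilon_n(n-1+o(1))\,\mathfrak dL^2.
\end{equation}

The sum of \eqref{eqTransvection}, \eqref{eqPure} and \eqref{eqMixed} is
\[
\epsilon_n\Big(n-\frac32+(-1)^k\Big(2n-\frac52\Big)+o(1)\Big)\mathfrak dL^2=(d_n^\pm+o(1))\,\delta^{n-1}L^2.
\]
Together with \eqref{eqMainTerm}, this proves Proposition \ref{proFixed}, and hence Theorem \ref{thmMain}. \qed

\end{document}
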